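# Sharp Bounds on Futaki Invariants of Calabi–Yau 3-fold Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Choi, He, Seong and Yau observed four bounds on the Futaki invariants of the toric Calabi–Yau 3-folds over the 16 reflexive polygons, among them $F_R\ge\frac{27}{64}V$, where $V$ is the Sasaki–Einstein volume. They conjectured these bounds for all toric Calabi–Yau 3-folds without a factor of $\mathbb C$. We prove all four for toric diagrams of lattice width at least two, and give counterexamples to each in width one. We then remove the toric hypothesis. On a K-semistable Calabi–Yau 3-fold cone with a compact crepant divisor, every non-constant homogeneous function has charge at least $(49-\sqrt{601})/20$, with equality only on $x^2+y^3+wz^5=0$. For smooth links the optimal constant is $60/49$. The bound $F_R\ge \frac{27}{64}V$ fails for infinitely many of these cones, but $F_R\ge\frac{27}{64}V(1-\kappa V)$ always holds, and we determine the optimal $\kappa$.

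## 1 Introduction

For D3-branes at a Calabi–Yau cone $\mathcal X$, mesonic chiral operators are holomorphic functions on $\mathcal X$. The dimension of such an operator is its charge $\lambda$ under the Reeb vector field. The existence of a Ricci-flat cone metric is governed by K-stability [3], which has been proposed as a criterion for a superconformal fixed point [2]. Each generator of the chiral ring defines a test configuration, and hence a Futaki invariant.

Bao, Choi, He, Seong and Yau [1] computed these invariants for the 16 reflexive polygons. They used both the R-charge grading, giving $F_R$, and the grading by degree in gauged linear sigma model (GLSM) fields, giving $F_p$. They found
$$
\begin{aligned}
&\text{(C1)}\quad F_R\ge\tfrac{27}{64}V, &&\text{(C2)}\quad F_R\ge\tfrac{27}{64}V(\Sigma_i),\\
&\text{(C3)}\quad F_R\ge\tfrac38(A_2-A_3),\qquad &&\text{(C4)}\quad F_p\le\tfrac8{27}F_R .
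\end{aligned}
$$
Here the $V(\Sigma_i)$ are divisor volumes and the $A_m$ are Laurent coefficients of the Hilbert series. They conjectured each bound for all toric Calabi–Yau 3-folds with no factor of $\mathbb C$.

Bound (C1) is equivalent to $\lambda\ge2$. The general bound known previously is the Lichnerowicz, or unitarity, bound $\lambda\ge1$ of Gauntlett, Martelli, Sparks and Yau [4]; see Gulotta [5] for brane tilings. It gives only $F_R\ge0$. Its algebraic counterpart is the Fujita–Odaka bound on the $\alpha$-invariant [6], above which there is no gap, even for toric varieties [7]. Upper bounds on the lowest charge were studied in [8].

In this work we first settle (C1)–(C4). Our main result, Theorem 4.1, then treats all cones with a compact crepant divisor. This hypothesis is the non-toric form of having an interior lattice point in the toric diagram. For such cones we prove
$$
F_R\ \ge\ \max\Big\{\frac{3(41-\sqrt{601})}{320}\,V,\ \ \frac{27}{64}\,V(1-\kappa_*V)\Big\},\qquad \kappa_*=93.10\ldots,
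$$
and both bounds are attained. Thus the constant $27/64$ of [1] remains valid without toric symmetry in the limit of small volume, that is, of large central charge.

The proof studies the zero divisor of a function with $\lambda<2$. A component of this divisor has toric normalization even when $\mathcal X$ is not toric, and its lattice constrains both $\lambda$ and $V$.

Section 2 contains background and an example. Section 3 treats toric cones and Section 4 treats general cones. Section 5 gives further consequences. The appendices prove stability of the extremal examples.

**Nomenclature**

| Symbol | Meaning |
|---|---|
| $\mathcal X=\operatorname{Spec}\mathcal R$, $o$, $Y$ | cone, vertex, link |
| $T$, $\xi$, $\Omega$ | torus, Reeb vector, holomorphic 3-form |
| $\lambda(f)$ | charge of $f$ under $\xi$; the R-charge is $\frac23\lambda(f)$ |
| $V$ | normalized volume $\operatorname{vol}(Y)/\operatorname{vol}(S^5)$ |
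| $a(v)$ | log discrepancy of a valuation $v$ |
| $\Delta$, $\operatorname{wd}(\Delta)$ | toric diagram and its lattice width |

## 2 Background

### 2.1 Calabi–Yau Cones and Volume Minimization

Let $\mathcal X=\operatorname{Spec}\mathcal R$ be an affine 3-fold with Gorenstein canonical singularities and an action of a torus $T$. A Reeb vector $\xi$ gives positive charge to all non-constant homogeneous functions. We normalize it so that the homogeneous generator $\Omega$ of the canonical module has charge $3$.

For a valuation $v$ centred at $o$, put
$$
\operatorname{vol}(v)=\lim_{r\to\infty}\frac{6}{r^3}\dim\big(\mathcal R/\{v\ge r\}\big),\qquad \widehat{\operatorname{vol}}(v)=a(v)^3\operatorname{vol}(v).
$$
The grading by $\xi$ defines such a valuation, with $a(\xi)=3$ and $\operatorname{vol}(\xi)=V$. By Li and Xu [9, Theorems 1.1 and 1.3], $(\mathcal X,\xi)$ is K-semistable if and only if
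$$
\widehat{\operatorname{vol}}(v)\ge27V\quad\text{for all }v\text{ centred at }o. \tag{2.1}
$$

**Definition 2.1.** A *Calabi–Yau cone* is a pair $(\mathcal X,\xi)$ as above satisfying (2.1). A *compact crepant divisor* is a divisor over $\mathcal X$ with centre $o$ and log discrepancy $1$.

Cones with a Ricci-flat Kähler cone metric satisfy (2.1) [9, Theorem 1.5]. By a theorem of Reid, a compact crepant divisor exists exactly when $o$ is neither smooth nor compound Du Val [10, §5.3]. We follow [10] for log canonical (lc) and klt pairs.

A $T$-invariant quasi-monomial valuation $v$ can be twisted by $s\xi$ for $s\in\mathbb R$. For homogeneous $g$,
$$
(v+s\xi)(g)=v(g)+s\lambda(g),\qquad a(v+s\xi)=a(v)+3s. \tag{2.2}
$$
Indeed, $\mathcal X$ is equivariantly birational to a product $Z\times T$, and $v$ is given by a valuation on $Z$ and a real cocharacter of $T$ [9, §2]. Twisting adds $s\xi$ to this cocharacter. The form $\Omega$ is the product of a form on $Z$, the invariant form on $T$, and a character of charge $3$, which gives the second formula.

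### 2.2 Hilbert Series and Futaki Invariants

For a positive grading $\zeta$, expand the Hilbert series as
$$
g(e^{-s})=\frac{2A_0}{s^3}+\frac{A_1}{s^2}+\frac{A_2}{s}+A_3+\cdots,\qquad 2A_0=\operatorname{vol}(\zeta).
$$
As in [1, §2.5], the Futaki invariant attached to a function $f$ of weight $q>0$ is
$$F=\frac{A_0}2-\frac{A_1}{6q}.$$

If $\Omega$ has weight $h$, Gorenstein duality says that $e^{-hs/2}g(e^{-s})$ is odd in $s$ [11]. Hence $A_1=hA_0$, and
$$
F=\frac{\operatorname{vol}(\zeta)}4\Big(1-\frac h{3q}\Big). \tag{2.3}
$$
For $\zeta_R=\frac23\xi$ we have $h=2$ and $A_0=\frac{27}{16}V$. Oddness also gives $A_2-A_3=\frac23A_0$. Therefore
$$
F_R=\frac{27}{32}V\Big(1-\frac1{\lambda(f)}\Big),\qquad \frac38(A_2-A_3)=\frac{27}{64}V. \tag{2.4}
$$
So (C1) and (C3) are both equivalent to $\lambda(f)\ge2$.

### 2.3 An Example: the Generalized Conifolds

Consider $xy=z^pw^q$ with $1\le p\le q$. Put $\lambda=\lambda(z)$, so that $\lambda(w)=3-\lambda$. At the volume minimum $x$ and $y$ have equal charge, and it remains to minimize
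$$
V=\frac4{(p\lambda+q(3-\lambda))\,\lambda\,(3-\lambda)}.
$$
The minimum is attained where
$$
\frac pq=\frac{(\lambda-1)(3-\lambda)}{\lambda(2-\lambda)},\qquad 1<\lambda\le\frac32 .
$$
Thus $F_R/V\to0$ as $p/q\to0$. Excluding factors of $\mathbb C$ therefore gives no positive lower bound on $F_R/V$.

For $(p,q)=(5,21)$ we get $\lambda=9/8$ and $V=256/6075$. The GLSM degrees of $x,y,z,w$ and $\Omega$ are $26,26,2,2$ and $4$, so this grading has volume $1/52$. For the generator $z$, (2.3) and (2.4) give
$$
F_p=\frac1{624}>\frac{64}{54675}=\frac8{27}F_R. \tag{2.5}
$$

## 3 Futaki Invariants for Lattice Polygons

Place $\Delta$ at height one in $\mathbb Z^3$, with vertices $u_1,\dots,u_c$ spanning the cone $\sigma$. The GLSM grading is $\zeta_p=\sum u_i$. Let $\mathbb E$ denote the average over the polygon $P=\{m\in\sigma^\vee:\langle m,\xi\rangle=1\}$. Then
$$
\operatorname{vol}(\zeta)=\int_{\sigma^\vee}e^{-\langle m,\zeta\rangle}dm=V\,\mathbb E\big[\langle m,\zeta\rangle^{-3}\big].
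$$
Since $\xi$ minimizes the volume at height three [12], we have $\mathbb E\langle m,u\rangle=1/3$ for all $u\in\Delta$.

The divisor volume $V(\Sigma_i)$ is the integral of $e^{-\langle m,\xi\rangle}$ over the facet $\sigma^\vee\cap u_i^\perp$, with its lattice measure. Put $\lambda_i=V(\Sigma_i)/V$. The divergence theorem gives $\xi=\sum\lambda_iu_i$, so $\sum\lambda_i=3$.

### 3.1 Charges and Divisor Volumes

The following estimates are standard convex geometry. Part (i) is the Minkowski–Radon centroid inequality, (ii) is a case of affine subspace concentration [13], and (iii) is a comparison of Favard–Berwald type.

**Lemma 3.1.** *For $u\in\Delta$, $m\in\sigma^\vee$ and $t\ge0$,*
$$
\text{(i)}\ \ \langle m,\xi\rangle\ge\langle m,u\rangle,\qquad
\text{(ii)}\ \ \lambda_i\le1,\qquad
\text{(iii)}\ \ \operatorname{vol}(\xi+tu)\le \frac V{1+t}.
$$

*Proof.* Let $G(x)$ be the fraction of $P$ on which $\langle\cdot,u\rangle\ge x$, and let $M=\max_P\langle\cdot,u\rangle$. Then $G(0)=1$ and $\int_0^\infty G=1/3$. By Brunn–Minkowski, $\sqrt G$ is concave on $[0,M]$. So $G\ge(1-x/M)^2$ there, and integration gives $M\le1$. This is (i).

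Put $G_0=(1-x)^2$ on $[0,1]$. By concavity and $\int G=\int G_0$, there is $x_0>0$ with $G\ge G_0$ before $x_0$ and $G\le G_0$ after it. For $u=u_i$, radial integration of the facet integral gives $G'(0)=-2\lambda_i$. Since $G_0'(0)=-2$, this proves (ii).

The function $\varphi=(1+tx)^{-3}$ has increasing derivative. Hence
$$
\mathbb E\,\varphi(\langle m,u\rangle)=1+\int_0^1\varphi'G\le1+\int_0^1\varphi'G_0=\frac1{1+t},
$$
which is (iii). ∎

### 3.2 The Four Conjectures

**Theorem 3.2.** *Let $\mathcal X$ be a toric Calabi–Yau 3-fold with no factor of $\mathbb C$.*

1. *If $\operatorname{wd}(\Delta)\ge2$, in particular if $\Delta$ has an interior lattice point, then (C1)–(C4) hold for every generator. For $c=3$, (C4) is an equality. For $c\ge4$,*
$$F_p<\frac2{c-2}\cdot\frac8{27}F_R.$$
2. *If $\operatorname{wd}(\Delta)\ge3$, the smallest $F_R$ is exactly $\frac9{16}V$.*
3. *If $\operatorname{wd}(\Delta)=1$, then each of (C1), (C2) and (C3) fails. Bound (C4) fails for $xy=z^5w^{21}$.*

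*Proof.* A non-constant monomial $m$ defines a non-zero, non-negative integral affine function on $\Delta$. If this function is constant, the charge is a positive multiple of $3$. Otherwise its maximum is at least $\operatorname{wd}(\Delta)$. Lemma 3.1(i) therefore gives
$$\lambda\ge\min\{\operatorname{wd}(\Delta),3\}.$$
The monomial $(0,0,1)$ has charge $3$. With (2.4), this proves part 2, and also (C1) and (C3) in part 1. Lemma 3.1(ii) then gives (C2).

If $c=3$, all $\lambda_i$ equal $1$. So $\zeta_p=\xi$ and (C4) is an equality. If $c\ge4$, Lemma 3.1(ii) shows that
$$
\zeta_p=\xi+\sum(1-\lambda_i)u_i=\xi+(c-3)u\quad\text{for some }u\in\Delta .
$$
By Lemma 3.1(iii) and (2.3), $F_p<V/(4(c-2))$. By (C1), $\frac8{27}F_R\ge V/8$. This proves part 1.

In width one, $\Delta$ is a trapezoid and $\mathcal X$ is a generalized conifold. By §2.3, the generator $z$ has $F_R\le\frac9{32}V$, which violates (C1) and (C3). One of the four $\lambda_i$ is at least $3/4$, and $\frac{27}{64}\cdot\frac34>\frac9{32}$, so (C2) fails too. The last assertion is (2.5). ∎

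## 4 Futaki Invariants for General Calabi–Yau Cones

Define
$$
\lambda_*=\frac{49-\sqrt{601}}{20}=1.2242\ldots,\qquad
\kappa_*=(2-\lambda_*)(15-4\lambda_*)(18-5\lambda_*)=93.10\ldots,
$$
and
$$
\mathcal X_*=\{x^2+y^3+wz^5=0\},\qquad \mathcal X_\circ=\{x^2+y^3+wz^5+yw^{33}=0\}.
$$

**Theorem 4.1.** *Let $\mathcal X$ be a Calabi–Yau cone with a compact crepant divisor, and let $f$ be a non-constant homogeneous function of charge $\lambda$.*

1. *We have $\lambda\ge\lambda_*$. Equivalently, $F_R\ge\frac{3(41-\sqrt{601})}{320}V$.*
2. *We have $\lambda\ge2-\lambda_*\kappa_*V$ and $F_R\ge\frac{27}{64}V(1-\kappa_*V)$.*
3. *If the singularity is isolated, then $\lambda\ge60/49$. Equivalently, $F_R\ge\frac{99}{640}V$.*

*In parts 1 and 2, equality holds exactly for $(\mathcal X,f)\cong(\mathcal X_*,w)$. In part 3, it holds exactly for $(\mathcal X,f)\cong(\mathcal X_\circ,w)$.*

The correction term in part 2 cannot be dropped for small $V$. Appendix A gives cones with a compact crepant divisor, $\lambda<2$ and $V\to0$.

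For the proof we may assume $\lambda<2$. Replace $T$ by the subtorus generated by $\xi$, so that $f$ is a $T$-eigenfunction. Put $D=\operatorname{div}f$ and $B=\mathcal R/(f)$. We write $\chi_g$ for the character of an eigenfunction $g$.

### 4.1 The Zero Divisor

The first half of the next lemma is the cone version of the Fujita–Odaka bound [6].

**Lemma 4.2.** *The pair $(\mathcal X,\frac1\lambda D)$ is lc, and in particular $D$ is reduced. There is an invariant curve $C$ along which $(\mathcal X,D)$ is not lc.*

*Proof.* Lift a homogeneous basis of $B$ to homogeneous elements $g_\mu\in\mathcal R$. Then the $f^ig_\mu$ form a basis of $\mathcal R$. For an invariant divisorial valuation $v$ over $\mathcal X$ and $s\geq0$,
$$
(sv+\xi)(f^ig_\mu)=i(\lambda+sv(f))+\lambda(g_\mu)+sv(g_\mu). \tag{4.1}
$$
Since $v(g_\mu)\ge0$, counting basis elements gives $\operatorname{vol}(sv+\xi)\le V\lambda/(\lambda+sv(f))$. By (2.1) and (2.2),
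$$(1+sa(v)/3)^3\ge1+sv(f)/\lambda.$$
Letting $s\to0$ gives $v(f)\le\lambda a(v)$. Applying this to the divisors on an equivariant log resolution proves the first claim.

Now let $v$ be a compact crepant divisor. It is invariant, because there are finitely many such divisors and $T$ is connected. Let $s>0$ be the minimum of $v(g)/\lambda(g)$ over a finite set of homogeneous generators, and put $v'=v-s\xi$. Then $v'\ge0$ on $\mathcal R$, and $v'$ vanishes on some generator, so its centre is not $o$. Since $v(f)\ge1$,
$$
a(v')-v'(f)=1-v(f)-s(3-\lambda)<0 .
$$
Thus $(\mathcal X,D)$ is not lc along the centre of $v'$. As $D$ is reduced, this centre is a curve. ∎

### 4.2 Transverse Singularities

Choose $p\in C\setminus\{o\}$ and a non-constant homogeneous function $g$ with $g(p)=1$. Put $S=\{g=1\}$. The stabilizer of $p$ preserves $S$. Near $p$, the torus action identifies $(\mathcal X,D)$ with the product of $(S,D|_S)$ and a disc. So $S$ is smooth or Du Val at $p$, and its minimal resolution $S'$ is crepant.

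By Lemma 4.2, there is a point $q\in S'$ over $p$ at which $(S',\frac12\operatorname{div}f)$ is klt and $(S',\operatorname{div}f)$ is not lc. The first condition says that the double cover branched along $\operatorname{div} f$ is Du Val. So $\operatorname{div}f$ has an ADE singularity at $q$, and it is not a node. Up to a unit, $f$ has one of the following forms.

| $f$ | weights of $x,y$ | $(d,a)$ | labels |
|---|---|---|---|
| $x^2-y^n$, $n\ge3$ odd | $n,2$ | $(2n,n+2)$ | $1,2,n$ |
| $x^2-y^{2m}$, $m\ge2$ | $m,1$ | $(2m,m+1)$ | $1,1,m$ |
| $y(x^2-y^n)$, $n\ge3$ odd | $n,2$ | $(2n+2,n+2)$ | $1,2,n$ |
| $y(x^2-y^{2m})$, $m\ge1$ | $m,1$ | $(2m+1,m+1)$ | $1,1,m$ |
| $x^3-y^4$ | $4,3$ | $(12,7)$ | $1,3,4$ |
| $x(x^2-y^3)$ | $3,2$ | $(9,5)$ | $1,2,3$ |
| $x^3-y^5$ | $5,3$ | $(15,8)$ | $1,3,5$ |

Here $E\cong\mathbb P^1$ is the exceptional curve of the weighted blow-up, $d=\operatorname{ord}_Ef$, and $a=a(E)$. Exactly three points of $E$ are singular on the blow-up or lie on the strict transform. Their labels are the orders of their local quotient groups. Lemma 4.2 gives
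$$
1<d/a\le\lambda. \tag{4.2}
$$

Choose a branch $\gamma$ through a point with label $1$ which is not exceptional for $S'\to S$. Such a branch exists. The branches with label $1$ consist of a singular branch, or two tangent branches, or three transverse branches, whereas the exceptional curves have simple normal crossings. For the same reason, in the cusp case $(d,a)=(6,5)$ no exceptional curve passes through $q$, so $S$ is smooth at $p$.

Let $H\subset T$ be the stabilizer of $p$ and $\gamma$. It acts on the minimal embedded resolution at $q$. There $E$ is the only exceptional curve meeting three other components, so $H$ preserves $E$. It fixes the point $\gamma\cap E$, and it can exchange the other two special points only if their labels agree. This happens only for $(d,a)=(3,2)$. Put
$$\varepsilon=2\ \text{ if }(d,a)=(3,2),\qquad \varepsilon=1\ \text{ otherwise}.$$
For $h\in H$, the element $h^\varepsilon$ fixes three points of $E$, and so acts trivially on $E$.

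Take coordinates $(t,s)$ with $E=\{t=0\}$ and $\gamma=\{s=0\}$. Up to units, $f=t^ds$ and the volume form of $S$ is $t^{a-1}dt\wedge ds$. Let $\chi_t$ be the character of $H$ on the cotangent line of the normalized branch $\gamma$. We conclude that
$$
\chi_f^\varepsilon=\chi_t^{\varepsilon d}\ \text{ on }H,\qquad \operatorname{Res}(\Omega/f)\text{ has a pole of order }d-a+1\ge2\text{ on }\gamma. \tag{4.3}
$$

### 4.3 A Toric Normalization

Let $\bar D=\operatorname{Spec}\bar B$ be the normalization of the component of $D$ containing $\gamma$. The branch $\gamma$ determines a point $\bar p\in\bar D$ with stabilizer $H$. Let $\bar C$ be its orbit closure.

The residue $\omega=\operatorname{Res}(\Omega/f)$ generates the dualizing sheaf of $D$ and has charge $3-\lambda>0$. On $\bar D$ it has no zeros, and its polar divisor is the conductor.

**Proposition 4.3.** *The surface $\bar D$ is toric, with boundary curves $\bar C$ and $C'$. Its monomials are $T$-eigenfunctions, and $\bar C$ is the only pole of $\omega$.*

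*Proof.* A one-parameter subgroup with direction close to $\xi$ grades $\bar B$ positively and gives $\omega$ positive degree. Rescale the grading to be primitive. The Demazure presentation [14] is
$$
\bar B=\bigoplus_{n\ge0}H^0(\Gamma,\lfloor nL\rfloor)U^n,\qquad L=\sum_P\frac{r_P}{m_P}P,
$$
where $\Gamma$ is a smooth projective curve, $L$ is ample, and the fractions are in lowest terms.

Write $\omega=U^l\,\theta\wedge dU/U$, where $l>0$ and $\theta$ is a rational 1-form on $\Gamma$. Let $e_P\ge0$ be the pole order of $\omega$ along the curve over $P$. Then
$$
-e_P=m_P(\operatorname{ord}_P\theta+1)+lr_P-1 .
$$
Dividing by $m_P$ and summing gives
$$
2g(\Gamma)-2+\sum_P\Big(1+\frac{e_P-1}{m_P}\Big)=-l\deg L<0 .
$$
A summand vanishes if $e_P=0$ and $m_P=1$. Otherwise it is at least $1/2$, and it is at least $1$ if $e_P>0$. By (4.3), the summand for $\bar C$ exceeds $1$. Hence $\Gamma=\mathbb P^1$, at most one other summand is non-zero, and that summand has $e_P=0$.

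Put the point of $\bar C$ at $0$. Put the other special point at $\infty$, or, if there is none, put any other $T$-fixed point there. After changing $U$, the divisor $L$ is supported on $\{0,\infty\}$, so $\bar D$ is toric. Up to scalars, its monomials are the units on the complement of the boundary. The connected group $T$ therefore scales each of them. ∎

The map $(\operatorname{ord}_{\bar C},\operatorname{ord}_{C'})$ identifies the Laurent monomials with a sublattice $\Lambda\subset\mathbb Z^2$. Let $k$ be its index. The monomial $(n,n')$ has charge $n\alpha+n'\beta$ for some $\alpha,\beta>0$. Comparing leading terms of Hilbert series gives
$$
\lambda V\ge\frac1{k\alpha\beta},\quad\text{with equality if $D$ is irreducible.} \tag{4.4}
$$

We now find two vectors in $\Lambda$. First, $\omega$ is a monomial times the logarithmic volume form. By (4.3) this monomial is $(a-d,1)$, and it has charge $3-\lambda$.

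Second, let $z=(0,k)$, and let $t$ be a monomial of order one along $\bar C$. Since $z$ is a coordinate on $\bar C$, we have $H=\ker\chi_z$. By (4.3), the character $\chi_f^\varepsilon\chi_t^{-\varepsilon d}$ of $T$ is trivial on $H$, so it is a power of $\chi_z$. Hence $\Lambda$ contains a vector $\varepsilon(d,-j)$ of charge $\varepsilon\lambda$, with $j\in\frac1\varepsilon\mathbb Z$.

The two charges give $3-\lambda=(a-d)\alpha+\beta$ and $\lambda=d\alpha-j\beta$. With $\delta=d-j(d-a)$, these become
$$
\delta\alpha=\lambda+j(3-\lambda),\qquad \delta\beta=3d-a\lambda. \tag{4.5}
$$
The second equation shows that $\delta>0$. The two vectors span a lattice of index $\varepsilon\delta$ in $\mathbb Z^2$, so $k$ divides $\varepsilon\delta$. Now (4.4) yields
$$
\frac{2-\lambda}V\le\frac\varepsilon\delta\,\lambda(2-\lambda)\big(\lambda+j(3-\lambda)\big)(3d-a\lambda). \tag{4.6}
$$

### 4.4 The Lowest Charges

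**Proposition 4.4.** *Suppose $\lambda<5/4$. Then $\lambda\ge\lambda_*$, and*
$$\mathcal X\cong\{x^2+y^3+wG(x,y,z,w)=0\},\qquad f=w,$$
*where $G$ contains the monomial $z^5$. With $N=90/\lambda-24$, the charges of $x,y,z,w$ are*
$$\lambda\cdot\Big(\frac N2,\ \frac N3,\ \frac{N-1}5,\ 1\Big).$$

*Proof.* Every entry of the table except the cusp has $d/a\ge4/3$. So $(d,a)=(6,5)$ by (4.2), and $\mathcal X$ is smooth along $C\setminus\{o\}$. Positivity of $\alpha$ and $\delta$ in (4.5) gives $0\le j\le5$. Hence $k\le6-j\le6$. Since $(-1,1)\in\Lambda$, we may take $t=(1,-1)$.

*Step 1: the ring $B$.* The conductor on $\bar D$ is supported on $\bar C$, where $D$ has a single branch. So this component meets any other component only at $o$. Since $D$ is Cohen–Macaulay, it is connected in codimension one, and is therefore irreducible. It is normal in codimension one away from $C$, so the $S_2$ property gives $B=\bar B\cap\mathcal O_{D,C}$.

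The local ring of a cusp contains all elements of order at least two and none of order one. Thus $B$ contains all monomials of $\bar B$ of order at least two in $t$. The remaining monomials $z^n$ and $z^nt$ have pairwise distinct charges, because
$$0<-\lambda(t)=\beta-\alpha<k\beta=\lambda(z).$$
So $B$ is spanned by monomials, and contains no $z^nt$. As $\bar C\to C$ is birational, $B$ contains two consecutive powers of $z$. Hence $z\in\mathcal O_{D,C}$, and so $z\in B$. We obtain
$$
B=\operatorname{span}\{z^nt^b:\ 0\le b\le kn,\ b\ne1\}.
$$
This ring is generated by

- $z,\ z^2t^2,\ z^3t^3$ if $k=1$;
- $z,\ zt^2,\ z^2t^3$ if $k=2$;
- $z,\ zt^2,\dots,zt^k$ if $k\ge3$.

In each case the generators have order at most $6$ in $t$.

*Step 2: a sharper volume comparison.* Let $v$ be the invariant valuation centred on $C$ with transverse weights $(3,2)$. Then $a(v)=5$ and $v(f)=6$. If $g\in\mathcal R$ is homogeneous and $v(g)<6$, its initial form on $S$ is a multiple of one of $1,y,x,y^2,xy$. None of these vanishes on the cusp. Therefore
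$$v(g)\ge\min\{6,\ \operatorname{ord}_{\bar C}(g|_D)\}.$$

Choose homogeneous lifts of the generators of $B$. By taking their products, we lift every monomial $z^nt^b\in B$ to an element with $v\ge b$. Using these lifts in (4.1) gives
$$
\operatorname{vol}(sv+\xi)\le\frac1{k(\lambda+6s)(\alpha+s)\beta}.
$$
At $s=0$ this is an equality, by (4.4). So (2.1) gives $(1+5s/3)^3\ge(1+6s/\lambda)(1+s/\alpha)$, and letting $s\to0$,
$$
5\ge\frac6\lambda+\frac1\alpha. \tag{4.7}
$$

*Step 3: conclusion.* If $j\le4$, then (4.5) gives $\alpha\le(12-3\lambda)/2<9/2$. The right side of (4.7) then exceeds $\frac{24}5+\frac29>5$, a contradiction. Hence
$$j=5,\qquad k=\delta=1,\qquad \alpha=15-4\lambda,\qquad \beta=18-5\lambda.$$
Now (4.7) reads $10\lambda^2-49\lambda+45\le0$, so $\lambda\ge\lambda_*$.

Since $k=1$, we have $B=\mathbb C[x,y,z]/(x^2+y^3)$, with charges $3\alpha,2\alpha,\beta$. Lifts of these generators together with $w=f$ generate $\mathcal R$. They satisfy one relation $x^2+y^3+wG$, of charge $6\alpha=\lambda+5\beta=N\lambda$. Smoothness along the punctured $z$-axis $C\setminus\{o\}$ forces $G$ to contain $z^5$. ∎

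### 4.5 Proof of Theorem 4.1

**Part 1.** The inequality follows from Proposition 4.4 and (2.4). If $\lambda=\lambda_*$, then $N=25+\sqrt{601}$ is irrational. The only monomials of charge $N\lambda$ are then $x^2$, $y^3$ and $wz^5$, so $\mathcal X\cong\mathcal X_*$.

**Part 2.** Put $\Phi=(2-\lambda)/V$ and $\rho=d/a$. The function
$$\Psi(\lambda)=\lambda(2-\lambda)(15-4\lambda)(18-5\lambda)$$
is strictly decreasing on $[1,2]$, and $\Psi(\lambda_*)=\lambda_*\kappa_*>\Psi(5/4)>110$.

By (4.2), $\lambda(2-\lambda)\le\rho(2-\rho)\le1$ and $3d-a\lambda\le2d$. If $j\ge3$, then $\delta>0$ forces $\rho<3/2$, and the table leaves only $(d,a)=(4,3)$, $(10,7)$ or $(6,5)$. In the first two cases $j=3$ and $\delta=1$. Substituting in (4.6) gives the following bounds, which cover all cases.

| Case | $\delta$ | Upper bound for $\Phi$ |
|---|---|---|
| $\varepsilon=1$, $j\le1$ | $\ge a$ | $6\rho<12$ |
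| $\varepsilon=1$, $j=2$ | $a(2-\rho)$ | $10\rho^2<40$ |
| $(4,3)$, $j=3$ | $1$ | $\frac89\cdot\frac{19}3\cdot8<46$ |
| $(10,7)$, $j=3$ | $1$ | $\frac{40}{49}\cdot\frac{43}7\cdot20<101$ |
| $(3,2)$, $j\le\frac52$ | $\ge\frac12$ | $4\cdot\frac34\cdot\frac{21}4\cdot6<95$ |
| $(6,5)$, $j\le5$ | $\ge1$ | $\Psi(\lambda)$ |

By part 1, $\Phi\le\lambda_*\kappa_*$, with equality only if $\lambda=\lambda_*$. It follows that $(2-\lambda)/\lambda\le\kappa_*V$. Since (2.4) can be written as
$$F_R=\frac{27}{64}V\Big(1-\frac{2-\lambda}\lambda\Big),$$
this proves the bound on $F_R$.

**Part 3.** We may assume $\lambda<5/4$ and apply Proposition 4.4. Since $\mathcal X$ is not singular along the $w$-axis, its equation contains a monomial $w^e$, $xw^e$, $yw^e$ or $zw^e$. Then $4N$ equals $4e$, $8e$, $6e$ or $5e-1$ respectively, so $4N\in\mathbb Z$. Part 1 gives $N\le25+\sqrt{601}<49.75$. Hence $N\le99/2$, which means $\lambda\ge60/49$.

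At equality the weights are proportional to $(495,330,194,20)$, and the equation has degree $990$. The only monomials of that degree are $x^2,y^3,wz^5,yw^{33}$. All four must occur, so $\mathcal X\cong\mathcal X_\circ$.

**Attainment.** Appendices A and B show that $\mathcal X_*$ and $\mathcal X_\circ$ are Calabi–Yau cones with $\lambda(w)=\lambda_*$ and $\lambda(w)=60/49$ respectively. On both, the weights $(3,2,1,1)$ have irreducible initial form $x^2+y^3+wz^5$. They therefore define a divisor over $o$, of log discrepancy $7-6=1$. For $\mathcal X_*$, (4.4) gives $1/V=\lambda_*(15-4\lambda_*)(18-5\lambda_*)$, so part 2 is an equality. ∎

## 5 Comments on the Laplace Spectrum and Discussion

Theorem 4.1 also improves the Lichnerowicz estimate for the first Laplace eigenvalue of the link, which is $5$ when $\mathrm{Ric}=4g$.

**Corollary 5.1.** *Let $Y$ be a compact Sasaki–Einstein 5-manifold whose cone is Gorenstein and not terminal. Then its first non-zero Laplace eigenvalue is at least $15360/2401$. This value is attained by the link of $\mathcal X_\circ$.*

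*Proof.* An isolated Gorenstein canonical singularity which is not terminal has a compact crepant divisor. An eigenvalue $\mu(\mu+4)$ corresponds to a homogeneous harmonic function of degree $\mu$ on the cone. If $0<\mu<2$, this function is pluriharmonic, by Cheeger–Tian and Hein–Sun [15, §2]. Since $b_1(Y)=0$, it is the real part of a holomorphic function of charge $\mu$. Theorem 4.1 gives $\mu\ge60/49$. On $\mathcal X_\circ$, the function $\operatorname{Re}w$ attains this value. ∎

The argument of Lemma 4.2 works in any dimension $n$. If there is a compact crepant divisor and $\lambda<n$, it gives $1/\lambda\le\operatorname{lct}(f)<1$. The ascending chain condition for log canonical thresholds [16] then gives $\lambda\ge1+\epsilon_n$ for some $\epsilon_n>0$. We have not determined the optimal $\epsilon_n$ for $n\ge4$, nor classified all non-toric 3-fold cones with $\lambda<2$.

## Appendix A. K-semistability of the Trinomial Cones

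We reduce to invariant valuations, in the spirit of the complexity-one calculations in [3, 17]. Let
$$
\mathcal X=\{x^p+y^q+wz^r=0\},\qquad p,q,r\ge2,\quad\gcd(p,q)=1,\quad \epsilon=\tfrac1p+\tfrac1q+\tfrac1r-1>0 .
$$
This variety carries a 2-torus $T$. Up to scale, its Reeb vectors have weights $(\frac1p,\frac1q,\frac{1-W}r,W)$ with $0<W<1$. The form $\Omega$ has weight
$$a_W=\epsilon+(1-\tfrac1r)W\in(0,1).$$
Away from $o$, the only singularities are transversally Du Val along the $w$-axis. The twisting argument of Lemma 4.2 then shows that $\mathcal X$ is klt. Being Gorenstein, it is canonical.

A minimizer $v$ of $\widehat{\operatorname{vol}}$ exists, is quasi-monomial, and is unique up to scale [18]. So it is $T$-invariant. Let $v_x,v_y,v_z,v_w$ be its values on the coordinates, scaled so that $\min(pv_x,qv_y,v_w+rv_z)=1$. This minimum is attained at least twice. The valuation is determined by these values and by its restriction $s\cdot\operatorname{ord}_P$ to the invariant field $\mathbb C(x^p/y^q)$. We show that $s=0$, so that $v$ is a Reeb vector.

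Suppose $s>0$ and $P\in\{0,\infty,-1\}$. The initial form of the equation is then an irreducible binomial. So $v$ is the weighted order, and
$$
\widehat{\operatorname{vol}}(v)=\frac{(v_x+v_y+v_z+v_w-1)^3}{v_xv_yv_zv_w}.
$$
If $qv_y>1$, then $v_x=1/p$, $v_z=(1-v_w)/r$, and
$$a(v)=v_y+(1-\tfrac1r)v_w-(1-\tfrac1p-\tfrac1r).$$
Multiply $v_y$ and $v_w$ by $\tau=1/(qv_y)<1$, keeping $v_w+rv_z=1$. This gives a Reeb vector. The numerator is multiplied by at most $\tau^3$ and the denominator by at least $\tau^2$, contradicting minimality. The case $pv_x>1$ is symmetric. If $v_w+rv_z>1$, scale $v_z$ and $v_w$ by $1/(v_w+rv_z)$ and argue in the same way.

For any other $P$, the four values are those of a Reeb vector $W$. Adjoin the coordinate $u=x^p-Py^q$ with weight $1+s$. The initial ideal $(x^p-Py^q,\ (1+P)y^q+wz^r)$ is a prime complete intersection. So $a(v)=a_W+s$, and the volume is that of $W$ divided by $1+s$. Since $(1+s/a_W)^3>1+s$, this again contradicts minimality.

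Thus $\mathcal X$ is K-semistable at the minimum of $pqr\,a_W^3/(W(1-W))$. Differentiating, at this minimum
$$
\lambda(w)=\frac{3W}{a_W}=\frac r{r-1}\cdot\frac{1-2W}{1-W}. \tag{A.1}
$$

**The cone $\mathcal X_*$.** For $(p,q,r)=(2,3,5)$, (A.1) becomes $24W^2-50W+1=0$. So $1/W=25+\sqrt{601}$, and $\lambda(w)=90/(49+\sqrt{601})=\lambda_*$.

**An infinite series with $\lambda<2$.** Take $(p,q,r)=(2,n,2)$ with $n\ge3$ odd. Then $\lambda(w)<2$ by (A.1). The group $\mathbb Z_4$ with weights $(3,2,1,0)$ preserves $\Omega$ and $w$, and acts freely off the $w$-axis. The minimum of $\widehat{\operatorname{vol}}$ is multiplied by the degree under covers that are étale in codimension one [18]. So the quotient is a Calabi–Yau cone.

The weights $\frac14(3,2,1,4)$ define an integer-valued divisorial valuation on the quotient, centred at the vertex and of log discrepancy $1$. This is a compact crepant divisor. Evaluating the normalized volume at $W=1/n$ gives $V\le1/(8(n-1))$.

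## Appendix B. The Sasaki–Einstein Metric on the Link of $\mathcal X_\circ$

The singularity $\mathcal X_\circ$ is isolated. With weights $(495,330,194,20)$, the form $\Omega$ has weight $49$, so $\lambda(w)=60/49$. The quotient by $\mathbb C^*$ is $\mathbb P=\mathbb P(2,33,97)$, with coordinates $w,y,u=z^5$ and orbifold divisor
$$
\Theta=\tfrac12Q+\tfrac45\{u=0\},\qquad Q=\{y^3+yw^{33}+wu=0\}.
$$
The class $-(K_{\mathbb P}+\Theta)$ has degree $49/10$. It suffices to prove that $(\mathbb P,\Theta)$ is K-stable. The cone is then K-polystable [19], and so carries a Ricci-flat Kähler cone metric [3].

For $m$ divisible by $10$ and a basis $s_1,\dots,s_h$ of the forms of degree $49m/10$, put $B_m=\frac1{mh}\sum\operatorname{div}s_i$. For a divisor $F$ over $\mathbb P$, set $S(F)=\lim_m\operatorname{ord}_FB_m$, using bases compatible with the filtration by $\operatorname{ord}_F$. The pair is K-stable if there is $c>1$ with $a_{\mathbb P,\Theta}(F)\ge cS(F)$ for all $F$ [6, 20].

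Following Abban and Zhuang [21], choose the bases to be compatible with $D=\{w=0\}$ as well. Take $c=1+10^{-4}$. We show that $(\mathbb P,\Theta+cB_m)$ is lc for all large $m$, which gives the required inequality.

Write $B_m=\sigma_mD+G$ with $D\not\subset\operatorname{Supp}G$. The basis elements of order $i$ in $w$, divided by $w^i$, restrict to a basis of the forms in $y,u$ of the corresponding degree. Their total order at $y=0$ is at most that of the monomial basis. Averaging exponents of monomials therefore gives
$$
\sigma_m\to\frac{49}{60},\qquad \operatorname{ord}_{y=0}(G|_D)\le\tau_m,\qquad\tau_m\to\frac{49}{990}.
$$
We check log canonicity in the three smooth orbifold charts.

*The chart $w=1$.* Here $\Theta$ has simple normal crossing support, so $\frac54\Theta$ is lc. Also $B_m$ has multiplicity at most $49/330$ at every point, so $5cB_m$ is lc. Their convex combination $\Theta+cB_m$ is lc.

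*Points of $D$ in the chart $y=1$.* The curve $Q$ misses these points, and $\{u=0\}$ is transverse to $D$. The divisor $cG|_D$ has degree at most $49c/970<1/5$. Since $c\sigma_m<1$, inversion of adjunction on $D$ shows that the pair is lc.

*The origin of the chart $u=1$.* Blow up with weights $(3,1)$ on $(w,y)$, with exceptional curve $E$. We have $\operatorname{ord}_EG\le\tau_m$. So the log discrepancy of $E$ is at least
$$
4-\frac32-c(3\sigma_m+\tau_m)\ \longrightarrow\ \frac{4950-4949c}{1980}>0 .
$$
The different on $E$ has coefficients $\frac23$, $\frac12$ and $c\sigma_m$ at three distinct points, plus a divisor of degree at most $c\tau_m/3$ coming from $G$. All its coefficients are less than $1$ for large $m$. Inversion of adjunction on $E$ completes the proof. ∎

## References

1. J. Bao, E. Choi, Y.-H. He, R.-K. Seong, S.-T. Yau, *Futaki Invariants and Reflexive Polygons*, arXiv:2410.18476.
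2. T. Collins, D. Xie, S.-T. Yau, *K stability and stability of chiral ring*, arXiv:1606.09260.
3. T. Collins, G. Székelyhidi, *Sasaki–Einstein metrics and K-stability*, arXiv:1512.07213.
4. J. Gauntlett, D. Martelli, J. Sparks, S.-T. Yau, *Obstructions to the existence of Sasaki–Einstein metrics*, hep-th/0607080.
5. D. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, arXiv:0807.3012.
6. K. Fujita, Y. Odaka, *On the K-stability of Fano varieties and anticanonical divisors*, Tohoku Math. J. 70 (2018).
7. J. Liu, Z. Zhu, *K-polystable toric Fano varieties with small alpha invariants*, arXiv:2607.04005; X. Wu, *The alpha spectrum of K-polystable toric $\mathbb Q$-Fano varieties*, arXiv:2608.14115.
8. T. Collins, D. Jafferis, C. Vafa, K. Xu, S.-T. Yau, *On upper bounds in dimension gaps of CFT's*, arXiv:2201.03660.
9. C. Li, C. Xu, *Stability of valuations: higher rational rank*, arXiv:1707.05561.
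10. J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
11. R. Stanley, *Hilbert functions of graded algebras*, Adv. Math. 28 (1978); H.-C. Herbig, D. Herden, C. Seaton, *The Laurent coefficients of the Hilbert series of a Gorenstein algebra*, Exp. Math. 30 (2021).
12. D. Martelli, J. Sparks, S.-T. Yau, *The geometric dual of a-maximisation for toric Sasaki–Einstein manifolds*, Commun. Math. Phys. 268 (2006).
13. K.-Y. Wu, *Affine subspace concentration conditions*, arXiv:2201.06062; A. Freyer, M. Henk, C. Kipp, *Affine subspace concentration conditions for centered polytopes*, arXiv:2207.08477.
14. M. Demazure, *Anneaux gradués normaux*, Travaux en Cours 37, Hermann, 1988; K. Watanabe, *Some remarks concerning Demazure's construction of normal graded rings*, Nagoya Math. J. 83 (1981).
15. H.-J. Hein, S. Sun, *Calabi–Yau manifolds with isolated conical singularities*, arXiv:1607.02940.
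16. C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014).
17. N. Ilten, H. Süß, *K-stability for Fano manifolds with torus action of complexity one*, arXiv:1507.04442.
18. H. Blum, *Existence of valuations with smallest normalized volume*, Compos. Math. 154 (2018); C. Xu, *A minimizing valuation is quasi-monomial*, Ann. of Math. 191 (2020); C. Xu, Z. Zhuang, *Uniqueness of the minimizer of the normalized volume function*, Camb. J. Math. 9 (2021).
19. C. Li, X. Wang, C. Xu, *Algebraicity of the metric tangent cones and equivariant K-stability*, J. Amer. Math. Soc. 34 (2021).
20. H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).
21. H. Abban, Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022).
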